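\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}

\title[Vector-valued operators between Musielak--Orlicz spaces]{Two weight inequalities for vector-valued operators between Musielak--Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize by one integral condition the boundedness of a positive vector-valued dyadic operator from $L^\Phi(\sigma)$ to a mixed norm space $L^\Psi_{\ell^\Theta}(\mu)$. The coefficients and the locally finite measures are arbitrary. The three Musielak--Orlicz functions have lower types $p>1$, $q>0$ and $s>0$, and need not be doubling, regular, or related to each other. Weak estimates and Wolff potentials are treated as applications.
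\end{abstract}
\maketitle

\section{Introduction}

This paper deals with the following question. Let $\D$ be the family of dyadic cubes of $\R^n$, let $\sigma,\mu$ be locally finite Borel measures, and let $\lambda_Q\geq0$ for $Q\in\D$. Put
$$T(f)=\Big(\lambda_Q\Big(\int_Qf\,d\sigma\Big)\chi_Q\Big)_{Q\in\D}.$$
When does the inequality
\begin{equation}\label{problem}
\big\|\,|T(f)|_{\Theta}\big\|_{L^\Psi(\mu)}\leq C\|f\|_{L^\Phi(\sigma)},\qquad f\geq0,
\end{equation}
hold? Here $L^\Phi$ and $L^\Psi$ are Musielak--Orlicz spaces and $|\cdot|_\Theta$ is the quasi-norm of a Musielak--Orlicz sequence space. We write $\|T\|$ for the best constant. The model case is $T:L^p(\sigma)\to L^q_{\ell^s}(\mu)$, where the form of the known answers changes with the position of the exponents.

If $1<p\leq q$, the answer is given by testing conditions on cubes. These are due to E.T. Sawyer \cite{sawyer} for $s=\infty$. See \cite{ntv} and \cite{lsu} for $s=1$, and \cite{scurry}, \cite{hanninen} and \cite{lai} for $1<s<\infty$.

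If $1<q<p$ and $s=1$, the answer is a pair of Wolff potential conditions (\cite{cov}, \cite{tanaka}), or a pair of sequential testing conditions \cite{hhl}. The case $s\leq q$ reduces to $s=1$.

The range $1<q<p$, $q<s\le\infty$ was studied by C. Cascante and J.M. Ortega in \cite{co}, which is our starting point. With $1/r=1/q-1/p$, their main theorem says that $T$ is bounded exactly when the following two conditions hold.
\begin{enumerate}
\item For every $\mu$-sparse family $\G$ and every sequence $g=(g_Q)_Q$,
$$\Big\|\Big\{\frac{\|T^*(g_G)\|_{L^{p'}(\sigma)}}{\mu(G)^{1/q'}\|g_G\|_{L^\infty_{\ell^{s'}}(\mu)}}\Big\}_{G\in\G}\Big\|_{\ell^r}\leq C,$$
where $g_G$ is the part of $g$ on the cubes whose smallest ancestor in $\G$ is $G$.
\item The norm inequality holds for the nonnegative combinations of the functions $\chi_F$, $F\in\F$, uniformly over all $\sigma$-sparse families $\F$.
\end{enumerate}
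For $\mu$ without point masses they give a second criterion, to be checked over all families of disjoint sets $E_Q\subset Q$. Later T.S. H\"anninen and I.E. Verbitsky characterized the case $s=1$, $0<q<1$ by the existence of a factorization of the coefficients \cite{hv1}. For $s=1$ and $s=\infty$ they found explicit conditions with a gap between necessity and sufficiency (\cite{hv1}, \cite{hv2}), and in \cite[Problem 1.4]{hv1} they asked for an explicit integral characterization.

Outside the Lebesgue scale, the closest results that we know concern maximal functions. The exponents with $1<\inf p\leq\sup p<\infty$ for which the Hardy--Littlewood operator is bounded on $L^{p(\cdot)}$ were characterized by L. Diening \cite{diening} and A.K. Lerner (\cite{lerner1}, \cite{lerner2}); see \cite{gor} for one weight. Two weight criteria appear in \cite{km} for log-H\"older exponents and in \cite{ds} for certain Orlicz spaces.

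We give two characterizations of \eqref{problem}. Each consists of one integral condition on two functions constructed from the data, with no sparse families, test sequences or disjoint sets to be chosen. Point masses are allowed. The results cover at once all $1<p\leq\infty$ and $0<q,s\leq\infty$, measurable variable exponents $p(y)$, $q(x)$, $s(Q)$ in any relative position, and exponential classes. In this generality the dyadic maximal operator need not be bounded on $L^\Phi(\sigma)$, and the target need not be normable, so the two basic tools of \cite{co} are not available.

Some notation is needed for the statements. A \emph{growth function of lower type $r>0$} is a left-continuous function $\varphi:[0,\infty)\to[0,\infty]$ with $\varphi(0)=0$, not identically $0$ or $\infty$ on $(0,\infty)$, such that $\varphi(t)/t^r$ is nondecreasing. We put $\varphi(\infty)=\infty$. It is \emph{doubling} with constant $K$ if $\varphi(2t)\leq K\varphi(t)$ for all $t$. Throughout the paper, $\Phi(y,\cdot)$, $\Psi(x,\cdot)$ and $\Theta_Q$ are growth functions of lower types
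$$p>1,\qquad q>0,\qquad s>0$$
respectively, and $\Phi,\Psi$ are Borel in the first variable, which we usually omit. We set
$$\|f\|_{L^\Phi(\sigma)}=\inf\Big\{t>0;\ \int\Phi(|f|/t)\,d\sigma\leq1\Big\},$$
and define $\|\cdot\|_{L^\Psi(\mu)}$ and $|a|_\Theta$ in the same way, the latter with $\sum_Q\Theta_Q(|a_Q|/t)$. Cubes with $\sigma(Q)=0$ play no role, and we remove them from $\D$.

\subsection*{The test functions} For $j,k\in\Z$ let
\begin{gather*}
h_j(y)=\max\{t\geq0;\ \Phi(y,t)\leq2^jt\},\\
d\sigma_j=2^jh_j\,d\sigma,\qquad d\mu_k=\Psi(x,2^k)\,d\mu .
\end{gather*}
If $\Phi(y,t)=t^{p(y)}$, then $h_j(y)=2^{j/(p(y)-1)}$. We assume that $h_0$ is locally $\sigma$-integrable. This only says that the functions in $L^\Phi(\sigma)$ are locally integrable (Remark \ref{rem:local}). Put
$$\theta^k_{P,j}=\Theta_P\Big(2^{-k}\lambda_P\int_Ph_j\,d\sigma\Big),\qquad Y^k_{Q,j}=\sum_{P\subset Q}\theta^k_{P,j}\chi_P,$$
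and let $\theta^k_{P,-\infty}=\inf_j\theta^k_{P,j}$, $Y^k_{Q,-\infty}=\inf_jY^k_{Q,j}$. If $T_Q$ is the part of $T$ indexed by the subcubes of $Q$, then $Y^k_{Q,j}>1$ exactly where $|T_Q(h_j)|_\Theta>2^k$. Denote by $[t]_a^b$ the length of $[0,t]\cap[a,b]$, and consider the truncated increments
$$u^k_{Q,j}=[Y^k_{Q,j}]_1^2-[Y^k_{Q,j-1}]_1^2,\qquad v^k_{Q,j}=[Y^k_{Q,j}]_0^2-[Y^k_{Q,j-1}]_0^2 .$$
An empty supremum is $0$ for nonnegative quantities and $-\infty$ for indices.

\subsection*{A maximal function} A pair $(Q,j)$ is \emph{$k$-critical} if $j=-\infty$, or if
$$\sigma_j(Q)\leq1\qquad\text{and}\qquad\sum_{l\geq k}\int u^l_{Q,j}\,d\mu_l>\sigma_j(Q).$$
The last inequality is a failure of direct testing on $Q$ above the height $2^k$. We define
$$U(x)=\sup\{2^k;\ Y^k_{Q,j}(x)>1\text{ for some $k$-critical pair }(Q,j)\}.$$

\subsection*{A Wolff potential} Given $k$ and a finite measure $\nu$, a pair $(Q,j)\in\D\times\Z$ is \emph{active} if $\int v^k_{Q,j}\,d\nu>\sigma_j(Q)$. We define
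$$J_P=\sup\{j;\ (Q,j)\text{ is active for some }Q\supset P\},\qquad W_k\nu=\sum_P\theta^k_{P,J_P}\chi_P.$$
Here $J_P<\infty$, because the indices involved satisfy $\sigma_j(P)<2\nu(\R^n)$. The potential $W_k\nu$ increases with $\nu$.

A cube $G$ is \emph{$k$-light} if $\mu_k(G)\leq4$, and then we put $\nu_{G,k}=\chi_G\mu_k$. Otherwise we put $\nu_{G,k}=\min\{\Psi(x,2^k),N\}\chi_G\mu$, with $N$ chosen to make the total mass equal to $4$. Starting from $E^0_{G,k}=G$, let
$$E^{m+1}_{G,k}=E^m_{G,k}\cap\big\{W_k(\chi_{E^m_{G,k}}\nu_{G,k})>1\big\},\qquad E_{G,k}=\bigcap_mE^m_{G,k},$$
and define
$$V=\sup_{G,k}2^k\chi_{E_{G,k}}.$$

\begin{thm}\label{thm:general}
There is a constant $C$, depending only on $p,q,s$, with the following properties.
\begin{enumerate}
\item If $\|T\|\leq1/C$, then
\begin{equation}\label{cond}
\int\big(\Psi(x,U(x))+\Psi(x,V(x))\big)\,d\mu(x)\leq1.
\end{equation}
\item If \eqref{cond} holds, then $\|T\|\leq C$.
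\end{enumerate}
Hence $\|T\|$ is comparable to
$$[\lambda]_\Psi:=\inf\{t>0;\ \text{the coefficients }(\lambda_Q/t)_Q\text{ satisfy \eqref{cond}}\}.$$
\end{thm}

The function $V$ is defined through a decreasing limit. Our second result shows that the first step is enough when one of the two function spaces is doubling. Let
$$V_1=\sup\Big\{2^k\chi_G;\ \nu_{G,k}\{W_k\nu_{G,k}>1\}>\tfrac12\nu_{G,k}(G)\Big\}.$$

\begin{thm}\label{thm:onestep}
Assume that $\Phi$ or $\Psi$ is doubling, with a constant $K$ independent of the point. Then Theorem \ref{thm:general} holds with $V_1$ in place of $V$, and with $C$ depending only on $p,q,s,K$. The dependence on $K$ cannot be removed.
\end{thm}

For $\Phi=t^p$, $\Psi=t^q$ and $\Theta_Q=t^s$ we have
$$\sigma_j=2^{jp'}\sigma,\qquad\mu_k=2^{kq}\mu,\qquad Y^k_{Q,j}=2^{s(j(p'-1)-k)}\sum_{P\subset Q}(\lambda_P\sigma(P))^s\chi_P.$$
So in the setting of \cite{co}, Theorem \ref{thm:onestep} is an integral condition built only from the action of $T$ on characteristic functions of single cubes. For $s=1$ and $0<q<1<p$ it is a condition of the kind asked for in \cite{hv1}. As in \cite{co}, the endpoint $p=1$ is not covered; see Remark \ref{rem:p=1}.

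Several ingredients have earlier sources. The function $W_k\nu$ is a truncated, nonhomogeneous variant of the discrete Wolff potentials of \cite{hw} and \cite{cov}. The stopping cubes are modelled on those of \cite{hanninen}, \cite{hhl} and \cite{co}, and averages adapted to a Musielak--Orlicz function go back to \cite{diening}. The replacement of arbitrary test sequences by an extremal one is used in \cite{lerner1}. Our selection of cubes resembles the greedy rules that compare marginal gain with cost in submodular optimization \cite{net}, and the sets $E_{G,k}$ resemble the cores of a graph \cite{seidman}. Section \ref{sec:onestep} uses good-$\lambda$ and median arguments in the spirit of \cite{mw} and \cite{stromberg}.

Section \ref{sec:prelim} contains four lemmas on families of cubes. Theorem \ref{thm:general} and a criterion for weak boundedness are proved in Section \ref{sec:general}, and Theorem \ref{thm:onestep} in Section \ref{sec:onestep}. Continuous Wolff potentials are considered in Section \ref{sec:wolff}.

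\section{Some preliminaries}\label{sec:prelim}

The function $\Phi(y,t)/t$ is left-continuous and nondecreasing in $t$, with limits $0$ and $\infty$. Hence $0<h_j<\infty$, and
\begin{equation}\label{hj}
\Phi(h_j)\leq2^jh_j,\qquad\qquad 2^jt<\Phi(t)\quad\text{if }t>h_j.
\end{equation}
The lower type of $\Phi$ gives $h_j\leq h_{j+1}\leq2^{p'-1}h_j$, so that
\begin{equation}\label{sigmaj}
2\sigma_j\leq\sigma_{j+1}\leq2^{p'}\sigma_j,\qquad\sum_{i\leq j}\sigma_i\leq2\sigma_j.
\end{equation}
The lower type of $\Psi$ gives, for $g\geq0$ and $C_q=(1-2^{-q})^{-1}$,
\begin{equation}\label{levels}
\int\Psi(g/2)\,d\mu\leq\sum_k\mu_k\{g>2^k\}\leq\sum_k\mu_k\{g\geq2^k\}\leq C_q\int\Psi(g)\,d\mu .
\end{equation}
By left continuity, $\|f\|_{L^\Phi(\sigma)}\leq t$ if and only if $\int\Phi(|f|/t)\,d\sigma\leq1$, and likewise for the other two quasi-norms.

\begin{rem}\label{rem:local}
By \eqref{hj}, $|f|\leq h_0+\Phi(|f|)$. So $L^\Phi(\sigma)\subset L^1_{\rm loc}(\sigma)$ if $h_0\in L^1_{\rm loc}(\sigma)$. Conversely, if $\sigma_0(Q)=\infty$, take disjoint sets $A_i\subset Q$, $i\ge1$, with $1\leq\sigma_0(A_i)<\infty$. Then $f=h_0\sum_i(i\sigma_0(A_i))^{-1}\chi_{A_i}$ satisfies $\int\Phi(f)\,d\sigma\leq\sum i^{-p}$ and $\int_Qf\,d\sigma=\infty$.
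\end{rem}

For $\A\subset\D\times\Z$ we write
\begin{gather*}
c(\A)=\sum_{(Q,j)\in\A}\sigma_j(Q),\\
X^k_\A=\sum_P\sup\{\theta^k_{P,j};\ (Q,j)\in\A,\ Q\supset P\}\,\chi_P .
\end{gather*}
The function $f_\A=\sup_{(Q,j)\in\A}h_j\chi_Q$ satisfies
\begin{equation}\label{fA}
\int\Phi(f_\A)\,d\sigma\leq c(\A),\qquad\{X^k_\A>1\}\subset\{|T(f_\A)|_\Theta>2^k\}.
\end{equation}

The first lemma replaces the dyadic maximal theorem.

\begin{lem}\label{lem:stopping}
Let $f\geq0$ satisfy $\int\Phi(2f)\,d\sigma\leq2^{-p'-5}$, and let $\D_0\subset\D$ be finite. There are $\F\subset\D_0$ and integers $j_F$, $F\in\F$, with $\sum_{F\in\F}\sigma_{j_F}(F)\leq1/8$, such that each $P\in\D_0$ is contained in a smallest cube $\pi(P)\in\F$ and
$$\int_Pf\,d\sigma\leq\int_Ph_{j_{\pi(P)}}\,d\sigma.$$
\end{lem}

\begin{proof}
Choose $j_0$ with $\sum_{P\in\D_0}\sigma_{j_0}(P)\leq1/16$. For $P\in\D_0$, let $j_P$ be the least $j\geq j_0$ such that $\int_Rf\,d\sigma\leq\int_Rh_j\,d\sigma$ for all $R\in\D_0$ containing $P$. It exists because $2f\leq h_j+2^{-j}\Phi(2f)$, and it does not decrease when $P$ shrinks. Let $\F$ consist of the maximal cubes of each of the families $\{P\in\D_0;\ j_P=j\}$. Then $j_{\pi(P)}=j_P$, which gives the stated inequality.

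If $F\in\F$ and $j_F=i+1>j_0$, maximality gives $\int_Ff\,d\sigma>\int_Fh_i\,d\sigma$. Therefore
$$\sigma_i(F)\leq2^i\int_{F\cap\{2f>h_i\}}2f\,d\sigma.$$
For fixed $i$ these cubes are disjoint. By \eqref{sigmaj} and \eqref{hj},
$$\sum_{j_F>j_0}\sigma_{j_F}(F)\leq2^{p'}\int2f\sum_{i;\,h_i<2f}2^i\,d\sigma\leq2^{p'+1}\int\Phi(2f)\,d\sigma\leq\frac1{16}.$$
The cubes with $j_F=j_0$ contribute at most $1/16$.
\end{proof}

The second lemma produces the test functions for the necessity.

\begin{lem}\label{lem:selection}
Let $\B$ be a finite set of triples $(Q,j,k)\in\D\times\Z^2$. Starting from the empty family and adding one pair at a time, one can construct $\A\subset\D\times\Z$ with the following properties.
\begin{enumerate}
\item Each step, from $\A'$ to $\A''$ say, adds the pair $(Q,j)$ of some $(Q,j,k)\in\B$, and for all $l\geq k$,
$$[X^l_{\A''}]_1^3\geq[X^l_{\A'}]_1^3+u^l_{Q,j},\qquad[X^l_{\A''}]_0^3\geq[X^l_{\A'}]_0^3+v^l_{Q,j}.$$
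\item For each $(Q,j,k)\in\B$, either $X^k_\A>1$ on $Q$, or $\A$ contains a pair $(Q',j')$ with $Q'\supset Q$ and $j'\geq j$.
\end{enumerate}
\end{lem}

\begin{proof}
We examine the triples in order of nonincreasing side length. Let $\A'$ be the family at hand when we reach $(Q,j,k)$. On $Q$, the cubes $P\supsetneq Q$ contribute a constant $\tau^l$ to $X^l_{\A'}$. We add $(Q,j)$ unless $\tau^k>1$, or $\A'$ contains a pair $(Q',j')$ with $Q'\supset Q$ and $j'\geq j$. This rule gives (2).

Suppose that $(Q,j)$ is added. Every $(Q',j')\in\A'$ such that $Q'$ meets $Q$ has $Q'\supset Q$, and hence $j'\leq j-1$. Thus on $Q$,
$$X^l_{\A'}\leq\tau^l+Y^l_{Q,j-1},\qquad X^l_{\A''}=\tau^l+Y^l_{Q,j}.$$
For $l\geq k$ we have $\tau^l\leq\tau^k\leq1$. Hence $\tau^l+[1,2]\subset[1,3]$ and $\tau^l+[0,2]\subset[0,3]$, which proves (1) on $Q$. Outside $Q$ the functions $u^l_{Q,j}$ and $v^l_{Q,j}$ vanish.
\end{proof}

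The last two lemmas are used for the sufficiency.

\begin{lem}\label{lem:U}
If $\sigma_j(Q)\leq1$, then
$$\sum_k\mu_k\{U<2^k,\ Y^k_{Q,j}>2\}\leq2\sigma_j(Q).$$
\end{lem}

\begin{proof}
Let $U(x)<2^k$ and $Y^k_{Q,j}(x)>2$. As $(Q,-\infty)$ is $k$-critical, $Y^k_{Q,-\infty}(x)\leq1$, and so $\sum_{i\leq j}u^k_{Q,i}(x)=1$. If $u^k_{Q,i}(x)>0$, then $Y^k_{Q,i}(x)>1$, and therefore $k$ belongs to the set $I_i$ of indices for which $(Q,i)$ is not $k$-critical. Each $k\in I_i$ satisfies $\sum_{l\geq k}\int u^l_{Q,i}\,d\mu_l\leq\sigma_i(Q)$. The sum in the statement is thus at most
$$\sum_{i\leq j}\sum_{k\in I_i}\int u^k_{Q,i}\,d\mu_k\leq\sum_{i\leq j}\sigma_i(Q),$$
and \eqref{sigmaj} finishes the proof.
\end{proof}

\begin{lem}\label{lem:core}
Let $G\in\D$, $k\in\Z$, let $\A\subset\D\times\Z$ be finite, and put
$$S=\{x\in G;\ X^k_\A(x)>2,\text{ and }Y^k_{Q,j}(x)\leq2\text{ for all }(Q,j)\in\A\}.$$
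Then $\nu_{G,k}(S\setminus E_{G,k})\leq2c(\A)$.
\end{lem}

\begin{proof}
We drop the indices $G,k$ and write $\nu^m=\chi_{E^m}\nu$. Let $m(Q,i)$ be the least $m$ such that $(Q,i)$ is not active for $\nu^m$. If there is no such $m$, put $m(Q,i)=\infty$ and $E^{m(Q,i)}=\emptyset$.

Take $x\in S\cap(E^m\setminus E^{m+1})$, and let $J_P$ be the indices defining $W_k\nu^m$. If $(Q,j)\in\A$ and $x\in P\subset Q$, then $\theta_{P,j}\leq2$ and
$$\theta_{P,j}\leq\theta_{P,J_P}+\sum_{J_P<i\leq j}(\theta_{P,i}-\theta_{P,i-1}).$$
For $i>J_P$ the pair $(Q,i)$ is not active for $\nu^m$. Hence $m(Q,i)\leq m$ and $x\in E^{m(Q,i)}$. Also $Y_{Q,i}(x)-Y_{Q,i-1}(x)=v_{Q,i}(x)$ for $i\leq j$, because $Y_{Q,j}(x)\leq2$. Summing over $P\ni x$, we get
$$2<X_\A(x)\leq W_k\nu^m(x)+\sum_{(Q,j)\in\A}\sum_{i\leq j}v_{Q,i}(x)\chi_{E^{m(Q,i)}}(x).$$
Since $x\notin E^{m+1}$, we have $W_k\nu^m(x)\leq1$. So the double sum, which does not depend on $m$, exceeds $1$ on $S\setminus E$. By the definition of $m(Q,i)$, its integral with respect to $\nu$ is at most $\sum_{(Q,j)\in\A}\sum_{i\leq j}\sigma_i(Q)\leq2c(\A)$.
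\end{proof}

\section{Characterizations based on an iterated potential}\label{sec:general}

\subsection{Proof of Theorem \ref{thm:general}: necessity}

Let $\|T\|\leq\varepsilon$, where $C_q(16\varepsilon)^q=1/4$. If $c(\A)\leq16$, then $\|f_\A\|_{L^\Phi(\sigma)}\leq16$, and so $\int\Psi(|T(f_\A)|_\Theta)\,d\mu\leq(16\varepsilon)^q$. By \eqref{levels} and \eqref{fA},
\begin{equation}\label{small}
\sum_k\mu_k\{X^k_\A>1\}\leq\frac14\qquad\text{whenever }c(\A)\leq16.
\end{equation}
We fix a family $\A_*$ with $c(\A_*)\leq1$ that contains one pair $(Q,j)$ for each $Q\in\D$. It exists by \eqref{sigmaj}, and it takes care of the index $j=-\infty$.

We first estimate $U$. Apply Lemma \ref{lem:selection} to a finite set $\B$ of triples $(Q,j,k)$ with $j\in\Z$ and $(Q,j)$ $k$-critical. By part (1) of the lemma, every family $\A'$ in the construction satisfies
$$c(\A')\leq\sum_l\int[X^l_{\A'}]_1^3\,d\mu_l\leq2\sum_l\mu_l\{X^l_{\A'}>1\}.$$
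One step increases $c(\A')$ by at most $1$. Hence, by induction and \eqref{small}, $c(\A')\leq1/2$ throughout, and \eqref{small} applies to $\A\cup\A_*$. The set $\{X^k_{\A\cup\A_*}>1\}$ contains $\{Y^k_{Q,-\infty}>1\}$ for all $Q$. By part (2), it also contains $\{Y^k_{Q,j}>1\}$ for all $(Q,j,k)\in\B$. Let $A_k$ be the union of the sets $\{Y^k_{Q,j}>1\}$ over all $k$-critical pairs. Letting $\B$ increase, we obtain
\begin{equation}\label{necU}
\int\Psi(U)\,d\mu\leq\sum_k\mu_k(A_k)\leq\frac14.
\end{equation}

The estimate of $V$ rests on the next lemma.

\begin{lem}\label{lem:wolff}
Assume \eqref{small}. Let $I\subset\Z$ be finite and let $\nu_k$, $k\in I$, be measures with $\sum_k\nu_k(\R^n)\leq5$. Then $\sum_{k\in I}\mu_k\{W_k\nu_k>1\}\leq1/4$.
\end{lem}

\begin{proof}
For $k\in I$, let $\B_k$ be a finite set of pairs active for $k$ and $\nu_k$. Let $\A_k$ be the family given by Lemma \ref{lem:selection} for $\B_k\times\{k\}$. By part (1),
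$$c(\A_k)\leq\int[X^k_{\A_k}]_0^3\,d\nu_k\leq3\nu_k(\R^n).$$
By part (2), $X^k_{\B_k\cup\A_*}(x)=X^k_{\A_k\cup\A_*}(x)$ unless $X^k_{\A_k}(x)>1$. Therefore \eqref{small}, applied to $\A_*\cup\bigcup_k\A_k$, gives
$$\sum_{k\in I}\mu_k\{X^k_{\B_k\cup\A_*}>1\}\leq\frac14.$$
As $\B_k$ increases to the set of all active pairs, $X^k_{\B_k\cup\A_*}$ increases to a majorant of $W_k\nu_k$.
\end{proof}

Given a finite set $\mathcal H$ of pairs $(G,k)$, let $Z_k$ be the union of the sets $E_{G,k}$ with $(G,k)\in\mathcal H$. We show that $\sum_k\mu_k(Z_k)\leq1/4$, by induction on the number of pairs. Let $\nu^m_k$ be the measure whose density with respect to $\mu$ is the maximum of the densities of $\chi_{E^m_{G,k}}\nu_{G,k}$, $(G,k)\in\mathcal H$. Dominated convergence and the induction hypothesis, applied to $\mathcal H$ with one pair removed, give
$$\lim_{m\to\infty}\sum_k\nu^m_k(\R^n)\leq\frac14+4<5.$$
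So Lemma \ref{lem:wolff} applies for large $m$. Since $E_{G,k}\subset E^{m+1}_{G,k}\subset\{W_k\nu^m_k>1\}$, the induction is complete. Letting $\mathcal H$ increase, we get $\int\Psi(V)\,d\mu\leq1/4$. Together with \eqref{necU}, this proves \eqref{cond}. \qed

\subsection{Proof of Theorem \ref{thm:general}: sufficiency}\label{ss:suff}

We arrange the argument so that it also serves for Theorem \ref{thm:onestep}. Let $(V_*,\eta)$ be either $(V,0)$ or $(V_1,1/2)$, and assume \eqref{cond} with $V_*$ in place of $V$. For all $G$ and $k$,
\begin{equation}\label{eta}
\nu_{G,k}(E_{G,k})\leq\eta\,\nu_{G,k}(G)+\mu_k(G\cap\{V_*\geq2^k\}).
\end{equation}
For $V$, this holds because $E_{G,k}\subset\{V\geq2^k\}$. For $V_1$, either $G\subset\{V_1\geq2^k\}$ or $\nu_{G,k}(E^1_{G,k})\leq\nu_{G,k}(G)/2$.

Let $f$, $\D_0$, $\F$ and $j_F$ be as in Lemma \ref{lem:stopping}. Put $c_F=\sigma_{j_F}(F)$, so that $c_F>0$ and $\sum_Fc_F\leq1/8$. Given $k\in\Z$, a subfamily $\F'\subset\F$ and an integer $d\geq0$, define
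\begin{gather*}
g_F=\sum_{P\in\D_0,\ \pi(P)=F}\theta^k_{P,j_F+d}\,\chi_P,\qquad X=\sum_{F\in\F'}g_F,\\
B=\{V_*\geq2^k\}\cup\bigcup_{F\in\F'}\{Y^k_{F,j_F+d}>2\}.
\end{gather*}
The sum of the $g_{F'}$ over $F'\in\F'$, $F'\supsetneq F$, is constant on $F\in\F'$. We call this constant $\tau_F$, and we write
$$\F'(a,b)=\{F\in\F';\ a<\tau_F\leq b\},\qquad0\leq a<b.$$
Suppose that $x\notin B$ and $X(x)>b$. Along the cubes of $\F'$ that contain $x$, the numbers $\tau_F$ are the successive partial sums of the terms $g_F(x)\leq2$. The terms with $\tau_F\leq b$ add up to more than $b$, and those with $\tau_F\leq a$ to at most $a+2$. Thus
\begin{equation}\label{window}
\sum_{F\in\F'(a,b)}g_F(x)>b-a-2 .
\end{equation}

For $\F'=\F$ and $d=0$ we denote these objects by $X^k$, $B^k$ and $\tau^k_F$. It is enough to find constants $A,C\geq1$, independent of $f$ and $\D_0$, such that
\begin{equation}\label{goal}
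\sum_k\mu_k\{X^k>A\}\leq C.
\end{equation}
Indeed, at the points where $X^k\leq A$, the lower type of $\Theta$ gives
$$\sum_{P\in\D_0}\Theta_P\Big(A^{-1/s}2^{-k}\lambda_P\int_Pf\,d\sigma\Big)\chi_P\leq1.$$
Letting $\D_0$ increase and using \eqref{levels}, we get $\|\,|T(f)|_\Theta\|_{L^\Psi(\mu)}\leq2A^{1/s}C^{1/q}$. This applies to every $f\geq0$ with $\|f\|_{L^\Phi(\sigma)}\leq2^{-p'-6}$.

\begin{lem}\label{lem:light}
If $F\in\F$ and $\tau^k_F>2$, then $F$ is $k$-light.
\end{lem}

\begin{proof}
Otherwise $\nu=\nu_{F,k}$ has mass $4$. Apply Lemma \ref{lem:core} to $G=F$ and $\A=\{(F',j_{F'});\ F'\in\F\}$. On $F$ we have $X^k_\A\geq\tau^k_F>2$. So Lemma \ref{lem:U} gives $\nu(F\setminus S)\leq\mu_k\{U\geq2^k\}+2c(\A)$. Using \eqref{eta} and \eqref{cond}, we arrive at
$$4\leq2+\mu_k\{V_*\geq2^k\}+\mu_k\{U\geq2^k\}+4c(\A)\leq2+1+\tfrac12,$$
which is false.
\end{proof}

\begin{lem}\label{lem:goodlambda}
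Fix $k$, $\F'$, $d$ and $a\geq0$, and assume that the cubes of $\F'(a,a+4)$ are $k$-light. Then, with $0\cdot\infty=0$,
$$\mu_k\{X>a+4\}\leq\eta\,\mu_k\{X>a\}+2\mu_k(B)+2\sum_{F\in\F'(a,a+4)}\sigma_{j_F+d}(F).$$
\end{lem}

\begin{proof}
The maximal cubes $G$ of $\F'(a,a+4)$ are disjoint and lie in $\{X>a\}$. By \eqref{window}, they cover $\{X>a+4\}\setminus B$. For each of them let
$$\A_G=\{(F,j_F+d);\ F\in\F'(a,a+4),\ F\subset G\}.$$
The function $X^k_{\A_G}$ majorizes the sum of the corresponding $g_F$. Hence, by \eqref{window} again, $G\cap\{X>a+4\}\setminus B$ is contained in the set $S$ of Lemma \ref{lem:core} for $G$ and $\A_G$. Since $\nu_{G,k}=\chi_G\mu_k$, that lemma and \eqref{eta} give
$$\mu_k(S)\leq\eta\,\mu_k(G)+\mu_k(G\cap B)+2c(\A_G).$$
It remains to sum over $G$ and add $\mu_k(B)$.
\end{proof}

By Lemma \ref{lem:U}, \eqref{levels} and \eqref{cond},
\begin{equation}\label{bad}
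\sum_k\mu_k(B^k)\leq C_q+2\sum_Fc_F\leq C_q+1.
\end{equation}
Moreover $\tau^{k+1}_F\leq2^{-s}\tau^k_F$, and so for each $F$ and $0<a<b$,
\begin{equation}\label{overlap}
\#\{k;\ a<\tau^k_F\leq b\}\leq1+s^{-1}\log_2(b/a).
\end{equation}
Now take $(V_*,\eta)=(V,0)$. By Lemma \ref{lem:light}, we may apply Lemma \ref{lem:goodlambda} with $\F'=\F$, $d=0$ and $a=2$. Summing over $k$ and using \eqref{bad} and \eqref{overlap}, we obtain \eqref{goal} with $A=6$. \qed

\begin{rem}
For $\ell^\infty$, that is, for $\Theta_Q=\infty\cdot\chi_{(1,\infty)}$, the function $V$ can be omitted from \eqref{cond}. In this case $X^k(x)>0$ forces $Y^k_{F,j_F}(x)=\infty$ for some $F\in\F$, so \eqref{goal} follows from Lemma \ref{lem:U} and \eqref{levels}.
\end{rem}

\subsection{On weak estimates}

As $\Psi$ need not be doubling, weak estimates are contained in Theorem \ref{thm:general}. The reduction is a form of Kolmogorov's condition, which is also used for this purpose in \cite{co}. Let $\|g\|_{L^{q,\infty}(\mu)}=\sup_{t>0}t\,\mu\{|g|>t\}^{1/q}$.

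\begin{cor}
Let $0<q<\infty$ and $\Psi_w(t)=w\,t^{q/2}\chi_{(1,\infty)}(t)$ for $w>0$. The norm of $T:L^\Phi(\sigma)\to L^{q,\infty}_{\ell^\Theta}(\mu)$ is comparable to $\sup_{w>0}w^{-1/q}[\lambda]_{\Psi_w}$, with constants depending only on $p,q,s$.
\end{cor}

\begin{proof}
Let $g\geq0$. If $\|g\|_{L^{\Psi_w}(\mu)}\leq t$, then $\mu\{g>t\}\leq1/w$. In the other direction, if $\|g\|_{L^{q,\infty}(\mu)}\leq1$, integration of the distribution function gives $\int\Psi_w(g/t)\,d\mu\leq2wt^{-q}$. Hence
$$\|g\|_{L^{q,\infty}(\mu)}\leq\sup_{w>0}w^{-1/q}\|g\|_{L^{\Psi_w}(\mu)}\leq2^{1/q}\|g\|_{L^{q,\infty}(\mu)}.$$
All the functions $\Psi_w$ have lower type $q/2$, so Theorem \ref{thm:general} applies uniformly in $w$.
\end{proof}

\section{Characterizations based on reduction to one step}\label{sec:onestep}

\subsection{Proof of Theorem \ref{thm:onestep}: necessity}

This half does not use doubling. Assume \eqref{small}. Let $\mathcal H$ be a finite set of pairs $(G,k)$ that satisfy the inequality in the definition of $V_1$, and let $Z_k$ be the union of the cubes $G$ with $(G,k)\in\mathcal H$. We prove by induction that $\sum_k\mu_k(Z_k)\leq1/2$.

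Let $\nu_k$ be the maximum of the measures $\nu_{G,k}$, $(G,k)\in\mathcal H$, and let $S_k=\{W_k\nu_k>1\}$. The induction hypothesis gives $\sum_k\nu_k(\R^n)\leq1/2+4$. So $\sum_k\mu_k(S_k)\leq1/4$ by Lemma \ref{lem:wolff}, the sums being over the indices that occur in $\mathcal H$. For $(G,k)\in\mathcal H$,
$$\min\{4,\mu_k(G)\}=\nu_{G,k}(G)<2\mu_k(G\cap S_k)\leq\tfrac12.$$
Thus $\mu_k(G)\leq2\mu_k(G\cap S_k)$. Summing over the maximal cubes for each $k$ completes the induction. Hence $\int\Psi(V_1)\,d\mu\leq1/2$, and \eqref{necU} gives the required condition. \qed

\subsection{Proof of Theorem \ref{thm:onestep}: sufficiency}

We keep the notation of Subsection \ref{ss:suff}, with $(V_*,\eta)=(V_1,1/2)$, and we prove \eqref{goal}. Let $m\geq2$ be an integer. If all the cubes of $\F'(4m,8m)$ are $k$-light, then $m$ applications of Lemma \ref{lem:goodlambda} give
\begin{equation}\label{iterated}
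\begin{split}
\mu_k\{X>8m\}\leq{}&2^{-m}\mu_k\{X>4m\}+4\mu_k(B)\\
&+2\sum_{F\in\F'(4m,8m)}\sigma_{j_F+d}(F).
\end{split}
\end{equation}

\emph{Assume first that $\Psi$ is doubling.} Put $D(t)=\sum_k\mu_k\{X^k>t\}$. By Lemma \ref{lem:light}, \eqref{iterated}, \eqref{bad} and \eqref{overlap},
$$D(8m)\leq2^{-m}D(4m)+C.$$
With $e=\lceil1/s\rceil$ we have $X^{k-e}\geq2X^k$ and $\mu_k\leq K^e\mu_{k-e}$. Hence $D(t)\leq K^eD(2t)$. For $t\geq2\#\F$ we have $\{X^k>t\}\subset B^k$, so $D(t)$ is finite for these $t$, and then for all $t>0$. Choosing $2^m\geq2K^e$, we obtain $D(8m)\leq2C$.

\emph{Assume now that $\Phi$ is doubling.} The term with $4m$ can no longer be absorbed. Instead we raise the indices $j_F$, and remove at each stage the cubes to which Lemma \ref{lem:U} might cease to apply.

If $2^{N_0}\geq K$, then $\Phi(2h_j)\leq2^{j+N_0}h_j$, and so $h_{j+N_0}\geq2h_j$. Thus there is an integer $N=N(K,s)\geq1$ with $h_{j+N}\geq4^{1/s}h_j$. Setting $L=2^{Np'}$, we have
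\begin{equation}\label{shift}
\theta^k_{P,j+N}\geq4\theta^k_{P,j},\qquad\sigma_{j+N}\leq L\sigma_j.
\end{equation}
For integers $l\geq0$ let
$$\F_{k,l}=\{F\in\F;\ F\text{ is $k$-light and }c_F\leq L^{-l}\}.$$
Let $X^{k,l}$, $B^{k,l}$ and $\tau_F^{k,l}$ be the objects associated with $k$, $\F'=\F_{k,l}$ and $d=lN$, and put $D_l(t)=\sum_k\mu_k\{X^{k,l}>t\}$.

If $c_F\leq L^{-l}$, then $\sigma_{j_F+lN}(F)\leq L^lc_F\leq1$. So Lemma \ref{lem:U} gives, as in \eqref{bad},
\begin{equation}\label{badl}
\sum_k\mu_k(B^{k,l})\leq C_q+L^l.
\end{equation}
Since $\F_{k+1,l}\subset\F_{k,l}$, we have $\tau_F^{k+1,l}\leq2^{-s}\tau_F^{k,l}$ for $F\in\F_{k+1,l}$. Hence, for fixed $l$, the number of $k$ with $F\in\F_{k,l}(a,b)$ obeys the bound in \eqref{overlap}. Summing \eqref{iterated} over $k$, we get
\begin{equation}\label{rec1}
D_l(8m)\leq2^{-m}D_l(4m)+CL^l.
\end{equation}

We claim that
\begin{equation}\label{rec2}
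D_l(4m)\leq D_{l+1}(8m)+C_mL^l,
\end{equation}
with $C_m$ depending only on $m,p,q,s,K$. Let $x\notin B^{k,l}$ and $X^{k,l}(x)>4m$. By \eqref{window}, the cubes of $\F_{k,l}(1,4m)$ contribute more than $4m-3\geq2m$ to $X^{k,l}(x)$. If all those that contain $x$ belong to $\F_{k,l+1}$, then $X^{k,l+1}(x)>8m$ by \eqref{shift}. Otherwise $x$ lies in a cube $F\in\F_{k,l}(1,4m)$ with $c_F>L^{-l-1}$. At most $L^{l+1}$ cubes of $\F$ satisfy the last inequality. Each of them belongs to $\F_{k,l}(1,4m)$ for at most $1+s^{-1}\log_2(4m)$ values of $k$, and $\mu_k(F)\leq4$ for those values. Together with \eqref{badl}, this proves \eqref{rec2}.

Fix $m$ with $2^m\geq2L$. Since $\F$ is finite and every $c_F$ is positive, $D_l(8m)=0$ for large $l$. Iterating \eqref{rec1} and \eqref{rec2}, we find
$$D_0(8m)\leq C\sum_{l\geq0}2^{-ml}L^l\leq2C.$$
Finally, $\F_{k,0}$ consists of all the $k$-light cubes of $\F$. By Lemma \ref{lem:light}, the other cubes have $\tau^k_F\leq2$, so outside $B^k$ they contribute at most $4$ to $X^k$. Therefore
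$$\{X^k>8m+4\}\subset B^k\cup\{X^{k,0}>8m\},$$
and \eqref{goal} holds with $A=8m+4$. \qed

\subsection{The dependence on the doubling constant}

It remains to prove the last assertion of Theorem \ref{thm:onestep}. Let $n=1$, let $r\geq2$ be an integer, and take $\Phi=\Psi=t^r$ and $\Theta_Q=t$. For every $r$ these functions have lower types $p=q=2$ and $s=1$. We construct data with $U=V_1=0$ and $\|T\|\geq(r+1)/16$.

Let $\G_0=\{[0,1)\}$. Form $\G_{i+1}$ by dividing the left half of each interval of $\G_i$ into $2^r$ equal parts. The union $\Omega_i$ of $\G_i$ has length $2^{-i}$. Let $\mu$ be Lebesgue measure on $[0,1)$, and let
$$d\sigma=\sum_{i\geq0}2^{-ir}\chi_{\Omega_i\setminus\Omega_{i+1}}\,dx.$$
Put $\lambda_Q=2^{-i-3}/\sigma(Q)$ for $Q\in\G_i$, and $\lambda_Q=0$ outside $\G=\bigcup_i\G_i$. The function $f=\sum_i2^i\chi_{\Omega_i\setminus\Omega_{i+1}}$ has norm $1$ in $L^r(\sigma)$, and $|T(f)|_\Theta\geq(r+1)/8$ on $\Omega_r$. Hence $\|T\|\geq(r+1)/16$.

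Here $h_j$ is a constant and $\sigma_j=h_j^r\sigma$. If a dyadic interval $R$ contains no member of $\G$, then $Y^k_{R,j}=0$. Otherwise, let $i$ be the least index such that $R$ contains a member of $\G_i$. Then $R\cap[0,1)$ is a union of members of $\G_i$, and
$$Y^k_{R,j}\leq2^{-k-i-2}h_j,\qquad\sigma_j(R)\geq2^{-ir-1}h_j^r\mu(R).$$
In particular $Y^k_{R,-\infty}=0$. Also $u^l_{R,j}=0$ unless $2^l<2^{-i-2}h_j$, so
$$\sum_l\int u^l_{R,j}\,d\mu_l\leq2(2^{-i-2}h_j)^r\mu(R)\leq\sigma_j(R).$$
Thus $U=0$.

Next, $\nu_{G,k}$ is a multiple of $\chi_G\mu$ and is at most $2^{kr}\chi_G\mu$. As $v^k_{R,j}\leq Y^k_{R,j}$, a pair $(R,j)$ which is active for this measure satisfies
$$h_j\leq2^{k+i}\big(\mu(G\cap R)/\mu(R)\big)^{1/(r-1)}.$$
It follows that
$$W_k\nu_{G,k}\leq\frac18\sum_{P\in\G}\min\{1,\mu(G)/|P|\}^{1/(r-1)}\chi_P.$$
In this sum, the terms with $P\supsetneq G$ add up to at most $2$. The terms with $P\subset G$ have total integral at most $2\mu(G)$. So the mean of $W_k\nu_{G,k}$ over $G$ is at most $1/2$, and Chebyshev's inequality gives $V_1=0$. \qed

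\begin{rem}\label{rem:p=1}
The constants in both theorems must blow up as $p\to1$. Take $\Phi=\Psi=t^p$, the norm of $\ell^\infty$, $\sigma=\mu=dx$ and $\lambda_Q=1/(2|Q|)$. Then $u^k_{Q,j}$ and $v^k_{Q,j}$ vanish unless $2^k<h_j/2$. So no pair with $j\in\Z$ is critical, and none is active for a measure $\nu\leq\mu_k$. Hence $U=V=V_1=0$. But $2\|T\|$ is the norm of the dyadic maximal operator on $L^p$, which tends to infinity as $p\to1$.
\end{rem}

\section{Application to Wolff potentials}\label{sec:wolff}

For $0<\alpha<n$, $0<s<\infty$ and $f\geq0$, let
$$\mathcal W_{\alpha,s}(f\sigma)(x)=\int_0^\infty\Big(\frac1{t^{n-\alpha}}\int_{B(x,t)}f\,d\sigma\Big)^s\,\frac{dt}t.$$
For $s=1$ this is a multiple of the Riesz potential. We use the standard fact that there are dyadic grids $\D_1,\dots,\D_M$, with $M=3^n$, such that each ball of radius $t$ is contained in a cube of one of them with side length at most $C_nt$ (see \cite{cruzuribe}). The proofs above apply to each of these grids. Let $T_i$ be the operator on $\D_i$ with $\lambda_Q=|Q|^{\alpha/n-1}$, and let $[\lambda]^{(i)}_\Psi$ be the corresponding quantity of Theorem \ref{thm:general} for $\Theta_Q=t^s$.

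\begin{cor}
The best constant in
$$\|\mathcal W_{\alpha,s}(f\sigma)^{1/s}\|_{L^\Psi(\mu)}\leq C\|f\|_{L^\Phi(\sigma)}$$
is comparable to $\max_i[\lambda]^{(i)}_\Psi$, with constants depending only on $n,\alpha,p,q,s$. If $\Phi$ or $\Psi$ is doubling, $V_1$ may be used in place of $V$, and the constants then depend also on $K$.
\end{cor}

\begin{proof}
If $x\in Q$ and $Q$ has side length $\ell(Q)$, then $Q\subset B(x,t)$ for $\sqrt n\,\ell(Q)<t\leq2\sqrt n\,\ell(Q)$. Within one grid these ranges of $t$ are disjoint, so $|T_i(f)|_\Theta^s\lesssim\mathcal W_{\alpha,s}(f\sigma)$. Conversely, $B(x,2^m)$ lies in a cube of some $\D_i$ with side length comparable to $2^m$, and each cube arises for a bounded number of $m$. Hence
$$\mathcal W_{\alpha,s}(f\sigma)^{1/s}\approx\max_i|T_i(f)|_\Theta .$$
Since $\|\max_ig_i\|_{L^\Psi(\mu)}\leq M^{1/q}\max_i\|g_i\|_{L^\Psi(\mu)}$ for $g_i\geq0$, the result follows from Theorems \ref{thm:general} and \ref{thm:onestep}.
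\end{proof}

For $\sigma=dx$, $\Phi=w(y)t^p$ with $w^{1-p'}$ locally integrable, and $\Psi=t^q$, this is the weighted problem of \cite[Section 5]{co}, now for all $q,s>0$ and every locally finite $\mu$. For $\Psi=e^{t^\gamma}-1$, $\gamma>0$, it characterizes the exponential integrability of $\mathcal W_{\alpha,s}(f\sigma)^{1/s}$ with respect to such a measure.

\end{document}
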